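\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}[section]

\newcommand{\ff}{\sharp}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\dia}{\Diamond}
\newcommand{\Lang}{\mathcal{L}_{\sharp}}
\newcommand{\Klog}{\mathbf{K}}
\newcommand{\Kf}{\mathbf{K}_{\sharp}}
\newcommand{\Kb}{\mathbf{K}^{\bullet}_{\sharp}}
\newcommand{\Sub}{\mathit{Sub}}
\newcommand{\At}{\mathit{At}}
\newcommand{\tp}{\mathit{tp}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bbS}{\mathbb{S}}
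\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\sw}{\mathsf{sw}}
\newcommand{\stp}{\mathsf{stop}}
\newcommand{\frk}{\mathsf{fork}}
\newcommand{\tr}[1]{\|#1\|}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\cm}{\binom{m}{\lfloor m/2\rfloor}}

\begin{document}

\title{Optimal Axiomatizations for Flat Modal Fixpoint Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A flat modal fixpoint logic extends polymodal logic with connectives $\ff_\ga$, each denoting the least fixpoint of a modal formula $\ga(x,\vec p)$. Santocanale and Venema gave a complete axiomatization of every such logic. Its size is at least doubly exponential in $\ga$ in the worst case, and they conjectured that one exponential suffices. We prove two results, which together show that the optimal size is $\Theta(2^{|\ga|})$.

First, the Kozen--Park axiomatization becomes complete when a single rule of size $O(2^{|\ga|})$ is added for each connective. The resulting system is also complete for global consequence from finitely many hypotheses.

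Second, for every large $n$ there is a formula $\ga$ of size $n$ such that every Hilbert calculus for the logic of $\ff_\ga$ contains a rule of size $\Omega(2^n)$ with $\Omega(2^n/n^{3/2})$ variables. This holds already with one modality. It applies to infinite calculi, and to calculi whose rules are merely admissible.

\smallskip\noindent
{\bf Keywords.} fixpoint logic, modal logic, axiomatization, completeness, admissible rule, lower bound
\end{abstract}

\section{Introduction}

Let $\Ga$ be a set of modal formulas $\ga(x,\vec p)$, each positive in $x$. The \emph{flat modal fixpoint language} $\Lang(\Ga)$ has, besides the connectives of polymodal logic, a connective $\ff_\ga$ for each $\ga\in\Ga$, with the meaning
\[
\ff_\ga(\vec\phi)\equiv\mu x.\ga(x,\vec\phi).
\]
Reachability arises from $p\lor\dia x$, and the two until operators of CTL from $p\lor(q\land\dia x)$ and $p\lor(q\land\Box x)$. Each such language is a fragment of the modal $\mu$-calculus, for which Kozen's axioms~\cite{kozen} are complete~\cite{wal}. A proof in the $\mu$-calculus may leave the fragment, however, so axiomatizing $\Lang(\Ga)$ is a separate problem. The obvious candidate is the following.

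\begin{definition}\label{d:kp}
The \emph{Kozen--Park system} $\Kf(\Ga)$ consists of the basic polymodal logic $\Klog$ and, for each $\ga\in\Ga$, the axiom and the rule
\[
\ga(\ff_\ga(\vec p),\vec p)\to\ff_\ga(\vec p),
\qquad\qquad
\frac{\ga(y,\vec p)\to y}{\ff_\ga(\vec p)\to y}\,.
\]
\end{definition}

Santocanale and Venema~\cite{sv} proved $\Kf(\Ga)$ complete when all members of $\Ga$ are \emph{untied}, a restriction on conjunctions. Schr\"oder and Venema~\cite{schv} extended this to coalgebraic logics, and Enqvist~\cite{enq} to logics with converse, in both cases under syntactic restrictions on $\Ga$. For arbitrary $\Ga$, the main theorem of~\cite{sv} provides a complete extension $\Kf^+(\Ga)$, with finitely many new axioms and rules for each connective. These are obtained by putting $\ga$ into a normal form and then applying the subset construction of Arnold and Niwi\'nski~\cite{an}. Each of the two stages costs at least an exponential in the worst case. At the end of Section~3 of the arXiv version of~\cite{sv} it is conjectured that a singly exponential axiomatization can be produced.

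This paper determines the size that is needed. We define a system $\Kb(\Ga)$ directly from the subformulas of the members of $\Ga$, and our first result (Proposition~\ref{p:size} and Theorem~\ref{t:sc}) gives the conjectured bound:
\begin{center}
$\Kb(\Ga)$ is complete for every $\Ga$, and adds to $\Kf(\Ga)$ one rule of size $O(2^{|\ga|})$ for each $\ga\in\Ga$.
\end{center}
Completeness holds here in a stronger sense than in~\cite{sv}: every rule that preserves truth throughout a Kripke model is derivable.

One might expect a different idea to do much better, since the $\mu$-calculus itself needs only one short induction scheme. Our second result (Theorem~\ref{t:lb}) excludes this. We exhibit formulas $\ga_m(x,p,q)$ of size $m+O(1)$ such that
\begin{center}
every Hilbert calculus whose theorems are the validities of $\Lang(\{\ga_m\})$\\
has a rule with at least $2^m-2$ modal subformulas and at least $\frac1m\cm$ variables.
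\end{center}
The calculus may be infinite, and its rules need not be sound on individual models or frames. Thus the worst-case size of a smallest axiomatization is $\Theta(2^{|\ga|})$. In particular, for large $m$, no set of rules of subexponential size makes $\Kf(\{\ga_m\})$ complete.

Let us outline the two proofs. The new rule has a variable $y_S$ for each set $S$ of subformulas of $\ga$. Its premisses say that these variables are closed under the steps of a tableau, read backwards. Each step takes only a constant number of symbols, and no normal form has to be computed. For completeness we substitute for $y_S$ the disjunction of those finite types at which $S$ can be fulfilled in finitely many steps, and we build a finite model from the result.

For the lower bound we use a connective whose evaluation moves $m$ tokens along a path. We construct an infinite frame $X$ on which a certain valid formula fails, when the connective is given a nonstandard value. A small rule cannot see the difference between $X$ and a finite frame on which that value is the correct one. This already deals with rules that are sound on frames. To deal with all admissible rules, we turn the finite frame into a substitution.

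Several ingredients come from earlier work. The idea of axiomatizing a connective through a subset construction is that of~\cite{sv}, and the tableau steps are the usual ones~\cite{kozen}. The model construction combines the atoms of Kozen and Parikh~\cite{kp} with the treatment of eventualities one at a time, as in~\cite{eh,ls,enq}. Fixpoints on frames with a restricted family of sets go back to~\cite{akm}. Confusing two points by a counting argument is the classical route to non-finite axiomatizability~\cite{monk}. Our use of families of sets was suggested by the size of Conway's universal automaton~\cite{conway,lombardy}, and redefining a substitution on a generated submodel is familiar from the theory of admissible rules~\cite{ryb,ghi}. Lower bounds on the size of modal axioms are also proved in~\cite{bfhi}, for the different problem of defining a class of frames.

\paragraph{Overview of the paper.}
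Section~\ref{s:prel} fixes the terminology. Section~\ref{s:ax} defines $\Kb(\Ga)$, and Section~\ref{s:sc} proves it sound and complete. Section~\ref{s:frame} introduces the formulas $\ga_m$ and the frame $X$. The lower bound is proved in Section~\ref{s:lb}.

\section{Preliminaries}\label{s:prel}

\subsection*{Flat modal fixpoint logic}

We fix a finite nonempty set $I$ of actions and an infinite supply of variables. Constants hidden in asymptotic notation depend on $I$ only. Throughout, $\Ga$ is a nonempty set of polymodal formulas $\ga(x,\vec p)$ in which $x$ occurs only under an even number of negations; $\vec p$ lists the other variables of $\ga$.

\begin{definition}
The formulas of $\Lang(\Ga)$ are given by
\[
\phi::=p\mid\top\mid\neg\phi\mid\phi\land\phi\mid\dia_i\phi\mid\ff_\ga(\vec\phi)
\qquad(i\in I,\ \ga\in\Ga).
\]
The symbols $\bot,\lor,\to,\leftrightarrow,\Box_i$ are the usual abbreviations. The \emph{size} $|\phi|$ is the number of occurrences in $\phi$ of variables, constants and connectives other than negation.
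\end{definition}

Ignoring negations gives $\lor$ and $\Box_i$ the same cost as $\land$ and $\dia_i$.

A Kripke model $\bbS$ consists of a set of points, relations $R_i$ for $i\in I$, and a valuation. We write $\tr\phi_\bbS$ for the truth set of $\phi$. For a modal formula $\delta(x,\vec p)$, we write $\delta^\bbS(A,\vec B)$ for its truth set when the variables denote the sets $A,\vec B$. The connective $\ff_\ga$ is interpreted by the operation $\ff^\bbS_\ga$ that sends $\vec B$ to the least fixpoint of $A\mapsto\ga^\bbS(A,\vec B)$.

A set of points is \emph{generated} if it is closed under all $R_i$. Truth at the points of a generated set depends only on the restriction of the model to that set. A formula is \emph{globally true} in a model if it holds at all points, and \emph{valid} if it is globally true in all models.

\subsection*{Rules and calculi}

\begin{definition}
A \emph{rule} $\Phi/\phi$ consists of a finite set $\Phi$ of premisses and a conclusion $\phi$. An axiom is a rule without premisses. A \emph{calculus} is any set of rules. The size of a rule or calculus is the sum of the sizes of its formulas.

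Given a calculus, we write $\Psi\vdash\psi$ if $\psi$ lies in the least set that includes $\Psi$ and is closed under all substitution instances of the rules. The \emph{theorems} are the formulas with $\emptyset\vdash\psi$. The calculus \emph{axiomatizes} $\Lang(\Ga)$ if its theorems are exactly the valid formulas.
\end{definition}

This is the notion of rule used in~\cite{sv}. We take $\Klog$ to be a fixed finite set of axioms together with modus ponens and necessitation.

A rule $\Phi/\phi$ is \emph{admissible} if $\sigma\phi$ is valid whenever $\sigma$ is a substitution making all formulas of $\sigma\Phi$ valid. If a calculus axiomatizes $\Lang(\Ga)$, then all its rules are admissible, since valid instances of the premisses are theorems.

\section{The axiomatization $\Kb(\Ga)$}\label{s:ax}

We associate a rule with each $\ga\in\Ga$. After a simple preprocessing we write down one term for each set of subformulas, and then assemble these terms into the rule.

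\subsection*{Preprocessing $\ga$}

Put $\ga$ in negation normal form, and replace by $\bot$ each occurrence of $x$ that is not in the scope of a modality. The result $\ga^\circ$ has the same size as $\ga$, and $\Klog$ proves $\ga^\circ\to\ga$ and $\ga\to\ga^\circ\lor x$. Hence $\ga\to x$ and $\ga^\circ\to x$ are equivalent in $\Klog$. The two formulas therefore define the same connective, and their Kozen--Park axioms and rules are interderivable. In this section and the next we assume that $\ga=\ga^\circ$. In particular $x$ is \emph{guarded} in $\ga$: it occurs only in the scope of modalities.

Let $\Sub(\ga)$ be the set of subformulas of $\ga$, where we now regard literals and $\top,\bot$ as atomic, and $\lor,\Box_i$ as primitive. Enumerate it as $\psi_1,\dots,\psi_N$ in such a way that no formula is a subformula of a later one. Note that $N\le|\ga|$. A member of $\Sub(\ga)$ is \emph{modal} if its main connective is some $\dia_i$ or $\Box_i$. For $S\subseteq\Sub(\ga)$ put
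\[
S_i:=\{\chi\mid\Box_i\chi\in S\}.
\]

\subsection*{Step 1: a term for each set of subformulas}

\begin{definition}\label{d:rho}
Take a fresh variable $y_S$ for each $S\subseteq\Sub(\ga)$, and define a term $\rho_S$ as follows.
\begin{enumerate}
\item If $S$ has a member that is not modal, let $\psi$ be the first one and $S':=S\setminus\{\psi\}$. Then
\[
\rho_S:=\begin{cases}
\psi\land y_{S'} & \text{if $\psi$ is $\top$, $\bot$ or a literal over $\vec p$},\\
y_{S'\cup\{\ga\}} & \text{if }\psi=x,\\
y_{S'\cup\{\chi,\chi'\}} & \text{if }\psi=\chi\land\chi',\\
y_{S'\cup\{\chi\}}\lor y_{S'\cup\{\chi'\}} & \text{if }\psi=\chi\lor\chi'.
\end{cases}
\]
\item If all members of $S$ are modal and some are diamonds, let $\dia_i\chi$ be the first diamond. Then $\rho_S:=y_{S\setminus\{\dia_i\chi\}}\land\dia_i\,y_{S_i\cup\{\chi\}}$.
\item If $S$ is a nonempty set of boxes, then $\rho_S:=\bigwedge_{i\in I}\Box_i\,y_{S_i}$.
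\item Finally, $\rho_\emptyset:=\top$.
\end{enumerate}
\end{definition}

\begin{example}
With a single action and $\ga=p\lor(\dia x\land\Box\Box x)$, we have
\[
\rho_{\{\dia x,\Box\Box x\}}=y_{\{\Box\Box x\}}\land\dia y_{\{x,\Box x\}},\qquad
\rho_{\{\Box\Box x\}}=\Box y_{\{\Box x\}},\qquad
\rho_{\{x,\Box x\}}=y_{\{\ga,\Box x\}}.
\]
\end{example}

\subsection*{Step 2: the rule}

The conclusion of the rule should say that $\bigwedge S\to y_S$ for all $S$. To keep it short we arrange it as a decision tree. For $S\subseteq\{\psi_1,\dots,\psi_j\}$ define $C^j_S$ by downward recursion on $j$:
\[
C^N_S:=y_S,\qquad C^{j-1}_S:=C^j_S\land(\psi_j\to C^j_{S\cup\{\psi_j\}}).
\]
Then $C_\ga:=C^0_\emptyset$ is propositionally equivalent to $\bigwedge_{S\subseteq\Sub(\ga)}(\bigwedge S\to y_S)$.

\begin{definition}
The system $\Kb(\Ga)$ is obtained by adding to $\Kf(\Ga)$, for each $\ga\in\Ga$, the rule
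\begin{equation}\tag{$R_\ga$}
\frac{x\to\ff_\ga(\vec p)\qquad\{\rho_S\to y_S\mid S\subseteq\Sub(\ga)\}}{C_\ga}\,.
\end{equation}
\end{definition}

\begin{proposition}\label{p:size}
The rule $(R_\ga)$ has size $O(2^{|\ga|})$.
\end{proposition}

\begin{proof}
Let $n=|\ga|$. The first premiss has size $O(n)$, and there are at most $2^n$ other premisses, each of size $O(1)$. The conclusion consists of $2^N$ variables $y_S$, fewer than $2^{N+1}$ binary connectives, and $2^{j-1}$ copies of each $\psi_j$. None of $\psi_1,\dots,\psi_{j-1}$ is a subformula of $\psi_j$, so $|\psi_j|\le n-j+1$. The copies thus have total size at most $\sum_{j=1}^n2^{j-1}(n-j+1)<2^{n+1}$.
\end{proof}

\section{Soundness and Completeness}\label{s:sc}

\begin{theorem}\label{t:sc}
For every $\Ga$, every finite set $\Phi$ of formulas and every formula $\phi$, the following are equivalent:
\begin{enumerate}
\item $\Phi\vdash\phi$ in $\Kb(\Ga)$;
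\item $\phi$ is globally true in every Kripke model in which $\Phi$ is globally true;
\item the same holds for finite Kripke models.
\end{enumerate}
In particular, $\Kb(\Ga)$ axiomatizes $\Lang(\Ga)$.
\end{theorem}

The implication from 2 to 3 is trivial. We prove the other two in turn.

\subsection{Soundness}

The rules of $\Kf(\Ga)$ preserve global truth in every model. So the implication from 1 to 2 follows from the next lemma, which extends to substitution instances by a change of valuation.

\begin{lemma}
If the premisses of $(R_\ga)$ are globally true in a model $\bbS$, then so is $C_\ga$.
\end{lemma}

\begin{proof}
Let $\vec B$ be the values of $\vec p$. For ordinals $\alpha$ put $A_\alpha:=\bigcup_{\beta<\alpha}\ga^\bbS(A_\beta,\vec B)$, and write $\psi[\alpha]$ for $\psi^\bbS(A_\alpha,\vec B)$. We show that for every $S\subseteq\Sub(\ga)$ and every assignment of ordinals $\alpha_\psi$ to the members of $S$,
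\begin{equation}\label{eq:sound}
\bigcap_{\psi\in S}\psi[\alpha_\psi]\subseteq\tr{y_S}_\bbS .
\end{equation}
This suffices: $\tr x_\bbS\subseteq A_\alpha$ for large $\alpha$ by the first premiss, and all $\psi\in S$ are monotone in $x$.

Give $\psi\in S$ the weight $(\alpha_\psi,|\psi|)$, and order weights lexicographically. We argue by induction on the multiset of weights. Recall that finite multisets over a well-order are well-ordered, a multiset becoming smaller when some elements are replaced by finitely many, possibly no, smaller ones~\cite{dm}.

Let $u$ lie in the left side of~\eqref{eq:sound}. It is enough to show that $\rho_S$ holds at $u$. We follow the cases of Definition~\ref{d:rho}; when a formula receives two ordinals we keep either of them.

In case~1, if $\psi$ is a constant or a literal over $\vec p$, then it holds at $u$, and the induction hypothesis applies to $S'$. If $\psi=x$, then $u\in\ga[\beta]$ for some $\beta<\alpha_x$, and we replace $x$ by $\ga$ with ordinal $\beta$. A conjunction is replaced by its conjuncts, and a disjunction by a disjunct that holds at $u$, with the same ordinal.

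In case~2 we apply the induction hypothesis to $S\setminus\{\dia_i\chi\}$ at $u$, and to $S_i\cup\{\chi\}$ at a successor witnessing $\dia_i\chi$. In case~3 we apply it to $S_i$ at each $R_i$-successor. In both cases the argument of a modal formula inherits the ordinal of that formula. Case~4 is trivial.
\end{proof}

\subsection{Fulfilling sets of subformulas}

Suppose that $\Phi\nvdash\phi$. For the rest of the section, \emph{derivable} means derivable from $\Phi$, and $\xi$ is \emph{consistent} if $\neg\xi$ is not derivable.

Let $\Sigma_0$ be the set of subformulas of $\Phi\cup\{\phi\}$, and let $\eps_0,\dots,\eps_{r-1}$ be its members of the form $\ff_\ga(\vec\phi)$. Enlarging $\Sigma_0$ if necessary, we assume $r\ge1$. For $\eps=\ff_\ga(\vec\phi)$ and $\psi\in\Sub(\ga)$ put $\psi^\eps:=\psi[\eps/x,\vec\phi/\vec p]$. The Kozen--Park axiom and rule give, as usual, that
\begin{equation}\label{eq:fix}
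\eps\leftrightarrow\ga^\eps\text{ is derivable.}
\end{equation}
Let $\Sigma$ be the closure under subformulas of $\Sigma_0$ and all the formulas $\psi^{\eps_j}$. This set is finite and contains no new $\ff$-formulas.

An \emph{atom} is a consistent conjunction that has, for each $\xi\in\Sigma$, one of $\xi,\neg\xi$ as a conjunct. Let $\At$ be the set of atoms, so that $\bigvee\At$ is derivable. Write $t\vdash\xi$ if $t\to\xi$ is derivable, and $t\to_it'$ if $t\land\dia_it'$ is consistent. Every Boolean combination $\beta$ of formulas in $\Sigma$ is provably equivalent to a disjunction of atoms. Hence
\begin{equation}\label{eq:ex}
t\land\dia_i\beta\text{ is consistent}\quad\text{iff}\quad t\to_it'\text{ and }t'\vdash\beta\text{ for some atom }t'.
\end{equation}

Fix $\eps=\ff_\ga(\vec\phi)$ in $\Sigma$. For an atom $t$ and a set $H$ of modal members of $\Sub(\ga)$, we define a relation $t,H\Vdash\psi$ on $\Sub(\ga)$. If $\psi$ is a constant or a literal over $\vec p$, it means $t\vdash\psi^\eps$. If $\psi$ is modal, it means $\psi\in H$. The clauses for $\land$ and $\lor$ are classical, and $t,H\Vdash x$ means $t,H\Vdash\ga$. This is not circular, because $x$ is guarded in $\ga$. We write $t,H\Vdash S$ if $t,H\Vdash\psi$ for all $\psi\in S$.

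\begin{definition}
Let $Y=(Y_S)_{S\subseteq\Sub(\ga)}$ be a family of sets of atoms. We call $H$ \emph{$Y$-realizable at $t$} if for every $i\in I$:
\begin{itemize}
\item[(D)] for each $\dia_i\chi\in H$ there is $t'\in Y_{H_i\cup\{\chi\}}$ with $t\to_it'$;
\item[(B)] for each $\dia_i\xi\in\Sigma$ with $t\vdash\dia_i\xi$ there is $t'\in Y_{H_i}$ with $t\to_it'$ and $t'\vdash\xi$.
\end{itemize}
Put $Y^0_\emptyset:=\At$ and $Y^0_S:=\emptyset$ for $S\neq\emptyset$, and
\[
Y^{k+1}_S:=\{t\mid t,H\Vdash S\text{ for some $H$ that is $Y^k$-realizable at $t$}\}.
\]
\end{definition}

By~\eqref{eq:ex} we have $Y^1_\emptyset=\At$. So the families $Y^k$ increase with $k$, and they stabilize at a family $Y^\eps$. Each $Y^k_S$ shrinks as $S$ grows. Consequently a subset of a $Y^\eps$-realizable set is again $Y^\eps$-realizable.

\begin{lemma}\label{l:fulfil}
If $t\vdash\psi^\eps$ for all $\psi\in S$, then $t\in Y^\eps_S$.
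\end{lemma}

\begin{proof}
Write $Y$ for $Y^\eps$. We apply $(R_\ga)$, substituting $\eps$ for $x$, $\vec\phi$ for $\vec p$, and $\bigvee Y_S$ for $y_S$. The conclusion then gives the lemma, and the first premiss is trivial. For the other premisses it suffices to show that every atom $t$ consistent with the instance of $\rho_S$ belongs to $Y_S$. Note that $t$ is consistent with $\bigvee Y_{S''}$ only if $t\in Y_{S''}$.

In case~1 of Definition~\ref{d:rho}, $t$ belongs to $Y_{S''}$ for one of the variables $y_{S''}$ in $\rho_S$. In the first subcase, moreover, $t\vdash\psi^\eps$. A set $H$ witnessing $t\in Y_{S''}$ then also witnesses $t\in Y_S$.

In case~2, $t\in Y_{S\setminus\{\dia_i\chi\}}$. A witness for this includes $S\setminus\{\dia_i\chi\}$, so that set is realizable at $t$. It has the same boxes as $S$. By~\eqref{eq:ex}, condition (D) also holds for $\dia_i\chi$. So $S$ is realizable at $t$, and clearly $t,S\Vdash S$.

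In case~3, $t$ is consistent with $\bigwedge_i\Box_i\bigvee Y_{S_i}$. If $t\vdash\dia_i\xi$, then $t\land\dia_i(\xi\land\bigvee Y_{S_i})$ is consistent, and~\eqref{eq:ex} yields (B) for $H=S$. Condition (D) is vacuous. Case~4 holds since $Y_\emptyset=\At$.
\end{proof}

\subsection{The model}

We define a finite model $\bbS$. Its points are the triples $(t,j,S)$ with $j<r$ and $t\in Y^{\eps_j}_S$; the index $j$ is read modulo $r$. The \emph{rank} of such a point is the least $k$ with $t\in Y^k_S$, where $Y^k$ refers to $\eps_j$. Thus the rank is $0$ iff $S=\emptyset$. A point is \emph{$j$-fresh} if it has the form $(t,j,\{\psi\mid t\vdash\psi^{\eps_j}\})$. By Lemma~\ref{l:fulfil}, every atom has a $j$-fresh point.

The relations are defined by two clauses.
\begin{itemize}
\item If $(t,j,S)$ has rank $k+1$, choose a set $H$ that is $Y^k$-realizable at $t$ with $t,H\Vdash S$. The $R_i$-successors are all $(t',j,S')$ with $t\to_it'$, $S'\supseteq H_i$ and $t'\in Y^k_{S'}$.
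\item The $R_i$-successors of $(t,j,\emptyset)$ are the $(j+1)$-fresh points whose atom $t'$ satisfies $t\to_it'$.
\end{itemize}
Ranks decrease under the first clause. Hence every infinite path meets a $j$-fresh point, for each $j$.

For $\xi\in\Sigma$ let $\hat\xi$ be the set of points whose atom $t$ satisfies $t\vdash\xi$. Interpret each variable $p\in\Sigma$ by $\hat p$. On $\Sigma$, the map $\xi\mapsto\hat\xi$ commutes with the Boolean connectives. By (B) and~\eqref{eq:ex} it also commutes with each $\dia_i$.

\begin{lemma}\label{l:truth}
$\tr\xi_\bbS=\hat\xi$ for all $\xi\in\Sigma$.
\end{lemma}

\begin{proof}
We use induction on $\xi$. Only the case $\xi=\eps=\eps_j=\ff_\ga(\vec\phi)$ remains. Let $\vec B$ be the truth sets of $\vec\phi$, to which the induction hypothesis applies, and let $L:=\tr\eps_\bbS$. Since $\widehat{\ga^\eps}=\ga^\bbS(\hat\eps,\vec B)$, the set $\hat\eps$ is a fixpoint by~\eqref{eq:fix}. So $L\subseteq\hat\eps$.

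For the converse, say that a point \emph{satisfies} $\psi\in\Sub(\ga)$ if it lies in $\psi^\bbS(L,\vec B)$. A point satisfies $x$ iff it satisfies $\ga$.

\begin{claim}\label{c:focus}
Every point $(t,j,S)$ satisfies all members of $S$.
\end{claim}

We use induction on the rank, the case of rank $0$ being trivial. Let $H$ be the set chosen for the point. By the induction hypothesis all $R_i$-successors satisfy the members of $H_i$. By (D), for each $\dia_i\chi\in H$ some $R_i$-successor satisfies $\chi$. So the point satisfies all members of $H$. It follows that it satisfies every $\psi$ with $t,H\Vdash\psi$: first for $\psi$ in which $x$ is guarded, which includes $\ga$, then for $x$, and then in general. This proves the claim.

\begin{claim}\label{c:all}
For each $\psi\in\Sub(\ga)$, every point of $\widehat{\psi^\eps}$ satisfies $\psi$.
\end{claim}

At $j$-fresh points this is Claim~\ref{c:focus}. No infinite path avoids these points, so by well-founded induction it is enough to prove the claim at a point $s$ when it holds at all successors of $s$. At $s$ it then holds for modal $\psi$, and it holds for constants and literals over $\vec p$. So it holds for all $\psi$ in which $x$ is guarded, including $\ga$. By~\eqref{eq:fix} it holds for $x$, and hence for all $\psi$. This proves the claim.

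Taking $\psi=\ga$ gives $\hat\eps=\widehat{\ga^\eps}\subseteq\ga^\bbS(L,\vec B)=L$.
\end{proof}

Every atom implies the members of $\Phi$, and some atom implies $\neg\phi$. By Lemma~\ref{l:truth}, $\Phi$ is globally true in the finite model $\bbS$ and $\phi$ is not. This completes the proof of Theorem~\ref{t:sc}.

\section{A connective and a nonstandard frame}\label{s:frame}

Fix $m\ge2$ and let $[m]:=\{0,\dots,m-1\}$. We single out one action and write $\dia$, $\Box$ and $R$ for its diamond, box and relation. Paths and successors refer to $R$ unless we say otherwise.

\subsection{The connective}

\begin{definition}
Put
\begin{gather*}
\stp:=\dia(\dia\top\land\Box\Box\bot),\qquad
\frk:=\dia(\dia\dia\top\land\Box\Box\Box\bot),\\
\sw(q):=(\Box\bot\to q)\land\Box(\Box\bot\to q),
\end{gather*}
and let $\ga_m(x,p,q)$ be the formula
\[
\Big(\sw(q)\land\big(p\lor\bigvee_{i\in I}\dia_ix\big)\Big)\;\lor\;
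\Big(\neg\sw(q)\land\big(\stp\lor(\Box^mx\land(\frk\to\Box x))\big)\Big).
\]
\end{definition}

Clearly $|\ga_m|=m+O(1)$. From now on the language is $\Lang(\{\ga_m\})$, and we write $\ff$ for its fixpoint connective.

The formula $\sw(q)$ switches between two behaviours. Since $\sw(\top)$ is valid, $\ff(\phi,\top)$ says that $\phi$ holds at some point reachable along the relations $R_i$. We put $\Box^*\phi:=\neg\ff(\neg\phi,\top)$. The truth set of $\Box^*\phi$ is the largest generated set on which $\phi$ holds. The other behaviour is described by runs.

\begin{definition}
A \emph{run} on an infinite path $u_0u_1\dots$ is an infinite sequence $0=t_0<t_1<\cdots$ such that for all $k$, the formula $\stp$ is false at $u_{t_k}$, and either $t_{k+1}=t_k+m$, or $t_{k+1}=t_k+1$ and $\frk$ is true at $u_{t_k}$.
\end{definition}

\begin{lemma}\label{l:run}
The following hold in every Kripke model.
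\begin{enumerate}
\item If a path carries a run and $\sw(q)$ is false at all its points, then $\ff(p,q)$ is false at its first point.
\item If $\sw(q)$ is false everywhere and $\ff(p,q)$ is false at $u$, then some path from $u$ carries a run.
\end{enumerate}
\end{lemma}

\begin{proof}
For part~1, the complement of $\{u_{t_k}\mid k\in\omega\}$ is a prefixpoint of $\ga_m$. For part~2, let $L$ be the least fixpoint. At a point outside $L$ the formula $\stp$ is false. Moreover, either a path of length $m$ leads from it to a point outside $L$, or $\frk$ holds and a successor lies outside $L$. Iterating this gives a path with a run.
\end{proof}

\subsection{The frame $X$}

A run with steps of length $m$ keeps its position modulo $m$. We use this to remember a subset of $[m]$ along arbitrarily long paths.

\begin{definition}
A \emph{guard} is a nonempty family $F$ of nonempty subsets of $[m]$. An \emph{exit} is a pair $f=(F,T)$, where $F$ is a guard and $T\subseteq[m]$ meets every member of $F$. An \emph{entry} is a pair $e=(S,\G)$, where $\G$ is a set of guards and $S$ is a member of some guard in $\G$.

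The \emph{main points} of $X$ are a point $*$, the pairs $(F,j)$ with $F$ a guard and $j\in[m]$, and the pairs $(e,t)$ and $(f,t)$ with $e$ an entry, $f$ an exit and $t<m$ an integer. The edges between main points are
\begin{gather*}
*\to*,\qquad (F,j)\to(F,j+1\bmod m),\\
(e,t)\to(e,t+1)\quad\text{and}\quad(f,t)\to(f,t+1)\qquad(t<m-1),\\
((S,\G),m-1)\to(F,0)\quad(F\in\G),\qquad (f,m-1)\to*.
\end{gather*}
Each main point has one of three colours:
\begin{itemize}
\item $*$ and the points $(e,t)$ with $t<0$ are \emph{fork} points;
\item $((S,\G),t)$ with $t\in[m]\setminus S$, and $((F,T),t)$ with $t\in[m]\setminus T$, are \emph{stop} points;
\item all other main points are \emph{pass} points.
\end{itemize}
There are three further points $d_0,d_1,d_2$, with edges $d_2\to d_1$, $d_2\to d_0$ and $d_1\to d_0$. Every main point has an edge to $d_0$, every stop point to $d_1$, and every fork point to $d_2$. These edges form $R$, and the other relations of $X$ are empty.
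\end{definition}

Every main point starts an infinite path. So among the main points, $\stp$ and $\frk$ hold exactly at the points of the corresponding colour. The only point without successors is $d_0$, and all other points see it. So $\sw(q)$ holds everywhere if $q$ is true at $d_0$, and nowhere otherwise.

\begin{definition}
The \emph{limit} of $(e,t)$ is $*$, and the limit of $((F,T),t)$ is $(F,t\bmod m)$. A set $A\subseteq X$ is \emph{stable} if, for all sufficiently negative $t$, each point $(e,t)$ or $(f,t)$ lies in $A$ iff its limit does. It is \emph{symmetric} if, for each $j$, it contains all or none of the points $(F,j)$.

For $A,B\subseteq X$ we define the \emph{nonstandard value}
\[
\ff^X(A,B):=\begin{cases}
X & \text{if }d_0\notin B,\\
\emptyset & \text{if $d_0\in B$ and }A=\emptyset,\\
\{\text{main points}\}\cup\{d_j\mid d_l\in A\text{ for some }l\le j\} & \text{otherwise}.
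\end{cases}
\]
\end{definition}

Both the stable sets and the symmetric sets are closed under the Boolean operations and the diamonds. Every value of $\ff^X$ is stable and symmetric.

\begin{lemma}\label{l:valid}
There is a valid formula that is false at $*$ under some valuation by stable sets, when $\ff$ is interpreted by $\ff^X$.
\end{lemma}

\begin{proof}
Let $Q$ be the finite set consisting of $*$, the points $(F,j)$, the points $(e,t)$ with $t\ge-2m$, and the points $(f,t)$ with $t\ge0$. Let $h$ be the identity on $Q$ and send every other main point to its limit. Then $h$ preserves colours, and the sets $h^{-1}(v)$ are stable.

For each entry $e=(S,\G)$ choose a guard $F_e\in\G$ containing $S$. Define a graph $\Rightarrow$ on $Q$ as follows. Take the edges of $X$ inside $Q$, omit those from $(e,m-1)$ to $(F,0)$ with $F\ne F_e$, and add the edges
\[
*\Rightarrow(e,-2m),\qquad (F,m-1)\Rightarrow((F,T),0)
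\]
for all entries $e$ and exits $(F,T)$. Every main point $w$ has a main successor $w'$ with $h(w)\Rightarrow h(w')$.

Take a variable $c_v$ for each $v\in Q$. Let $\lambda_v$ be $\top$, $\neg\stp$ or $\neg\stp\land\frk$, according as $v$ is a stop, pass or fork point. Put
\[
\eta:=\bigwedge_{v\in Q}\Big(c_v\to\dia\Box\bot\land\lambda_v\land\bigvee_{v\Rightarrow v'}\dia c_{v'}\Big),
\qquad
\upsilon:=c_*\land\Box^*\eta\to\neg\ff(\bot,\bot).
\]
On $X$, interpret $c_v$ by $h^{-1}(v)$. Then $\eta$ is globally true. So $\Box^*\eta$ and $\ff(\bot,\bot)$ both get the nonstandard value $X$, and $\upsilon$ is false at $*$.

To see that $\upsilon$ is valid, let $c_*\land\Box^*\eta$ hold at a point $u_0$ of a Kripke model. There are a path $u_0u_1\dots$ and a path $*=v_0\Rightarrow v_1\Rightarrow\cdots$ such that $c_{v_t}$ holds at $u_t$ for all $t$. Each $u_t$ satisfies $\dia\Box\bot$, and hence $\neg\sw(\bot)$. By Lemma~\ref{l:run} it suffices to find a run.

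Call a time $t$ \emph{early} if $v_t=*$, or $v_t=(e,s)$ with $s\le-m$. Time $0$ is early. We show that a run which has reached an early time can be continued either forever or up to a later early time.

If the path $(v_t)$ stays at $*$ from then on, we use steps of length $1$. Otherwise it goes through fork points to some $(e,-m)$, with $e=(S,\G)$, and on to the cycle of $F_e$. Either it stays on this cycle, or it leaves through an exit $f=(F_e,T)$. Choose $j\in S$ in the first case, and $j\in S\cap T$ in the second. This is possible because $S\in F_e$.

Steps of length $1$ take the run to $(e,j-m)$. Steps of length $m$ then take it through the pass points $(e,j),(F_e,j),(F_e,j),\dots$ In the first case this goes on forever. In the second case the run reaches the pass point $(f,j)$. One more step of length $m$ takes it to the time $j+1$ steps after $(f,m-1)$. There the path is at $*$, or at some $(e',s)$ with $s<-2m+j$. So this time is early.
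\end{proof}

\subsection{Shortcuts}

We now change the successors of one point so as to destroy all runs, in a way that a given small collection of sets does not detect.

\begin{definition}
A \emph{shortcut} is a triple $(S,\G,\G')$, where $(S,\G)$ is an entry and $\G'$ is a nonempty set of guards, none of which has a member included in $S$. A set $A\subseteq X$ \emph{ignores} the shortcut if
\[
(F,0)\in A\text{ for some }F\in\G\quad\text{iff}\quad(F,0)\in A\text{ for some }F\in\G'.
\]
\end{definition}

The condition on $\G'$ says that $(F,[m]\setminus S)$ is an exit for each $F\in\G'$. Symmetric sets ignore every shortcut.

\begin{lemma}\label{l:short}
Let $A_1,\dots,A_k\subseteq X$.
\begin{enumerate}
\item If $k<2^m-2$, some shortcut is ignored by all of $A_1,\dots,A_k$.
\item If $km<\cm$, some shortcut is ignored by all sets obtainable from $A_1,\dots,A_k$ and the symmetric sets by Boolean operations and diamonds.
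\end{enumerate}
\end{lemma}

\begin{proof}
For part~1, list the nonempty subsets of $[m]$ as $S^1,\dots,S^{2^m-1}$, in order of non-increasing cardinality. Let $\G_l$ consist of the guards $\{S^1\},\dots,\{S^l\}$. Let $P_l$ be the set of those $n\le k$ such that $(F,0)\in A_n$ for some $F\in\G_l$. The sets $P_l$ form an increasing chain of $2^m-1$ subsets of $\{1,\dots,k\}$. So $P_{l-1}=P_l$ for some $l\ge2$. No earlier set in the list is included in $S^l$, so $(S^l,\G_l,\G_{l-1})$ is a shortcut as required.

For part~2, let $c=\cm\ge2$. There are $2^c-1>2^{km}$ guards all of whose members have cardinality $\lfloor m/2\rfloor$. So two of them, $F\ne F'$, have the property that each $A=A_n$ satisfies
\[
(F,j)\in A\iff(F',j)\in A\qquad\text{for all }j\in[m].
\]
Symmetric sets satisfy this condition too, and it is preserved by Boolean operations and diamonds. We may assume that there is some $S\in F\setminus F'$. Then $(S,\{F\},\{F'\})$ is a shortcut as required.
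\end{proof}

\begin{lemma}\label{l:finite}
Let $\A$ be a finite family of stable sets, and fix a shortcut. There are a finite frame $M$ and a map $\pi:M\to X$ such that:
\begin{enumerate}
\item every point of $X$ belongs to the same members of $\A$ as some $\pi(u)$;
\item $\pi^{-1}(\dia_iA)=\dia_i\pi^{-1}(A)$ for all $i\in I$ and all $A\in\A$ that ignore the shortcut;
\item $\pi^{-1}(\ff^X(A,B))=\ff^M(\pi^{-1}A,\pi^{-1}B)$ for all $A,B\in\A$, where $\ff^M$ is the standard operation on $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that two points of $X$ \emph{agree} if they belong to the same members of $\A$. Choose a positive multiple $N$ of $m$ such that all points $(e,t)$ and $(f,t)$ with $t<m-N$ agree with their limits.

Given an entry $e$ and a nonempty set $E$ of exits, the \emph{round} $(e,E)$ is a graph consisting of fresh copies of the points $(e,t)$ and $(f,t)$, for $f\in E$ and $-N\le t<m$. It has the edges of $X$ between these points, and an edge from $(e,m-1)$ to $(f,-N)$ for each $f\in E$.

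For each entry $e=(S,\G)$ take one \emph{regular} round, in which $E$ consists of all exits $(F,T)$ with $F\in\G$. For the shortcut $(S,\G,\G')$ take one \emph{special} round, with $e=(S,\G)$ and $E=\{(F,[m]\setminus S)\mid F\in\G'\}$. Arrange all these rounds in a cycle, with an edge from each last point $(f,m-1)$ of a round to the first point $(e',-N)$ of the next. Finally add $d_0,d_1,d_2$ with the edges between them, and connect each copy to them in the same way as its original. This defines the relation $R$ of $M$; the other relations are empty. The map $\pi$ sends copies to their originals and fixes the $d_j$. The descriptions of $\stp$, $\frk$ and $\sw$ given for $X$ remain correct in $M$.

For part~1, every entry and every exit occurs in a regular round. So a main point without a copy is a limit or agrees with one. The limit $*$ agrees with $(e,-N)$, and $(F,j)$ agrees with $((F,[m]),j-N)$.

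For part~2, we compare the successors of $\pi(u)$ with the images of the successors of $u$. They differ in only two situations. At a copy of $(f,m-1)$, the successor $*$ is replaced by $(e',-N)$, which agrees with it. At a copy of $((S,\G),m-1)$, the successors $(F,0)$ with $F\in\G$ are replaced by points $((F,T),-N)$, which agree with $(F,0)$. Here $F$ ranges over $\G$ in a regular round, and over $\G'$ in the special round. Neither change affects $\dia A$ when $A\in\A$ ignores the shortcut.

For part~3, suppose first that $d_0\in B$. Then the right side is the set of points from which $\pi^{-1}A$ is reachable. From any copy, all of $M$ is reachable. By part~1, $\pi^{-1}A$ is empty only if $A$ is. The equation follows.

Now suppose that $d_0\notin B$. We must show that the right side is all of $M$. By Lemma~\ref{l:run} it suffices to show that no infinite path carries a run. Such a path traverses the special round from beginning to end. The steps of a run have length at most $m$, so during this traversal the run visits a copy of $(e,j)$ with $j\in[m]$. As this is not a stop point, $j\in S$. From there the run meets only pass points, and so takes steps of length $m$, until it arrives at a copy of $((F,[m]\setminus S),j)$. This is a stop point, a contradiction.
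\end{proof}

\section{The lower bound}\label{s:lb}

\begin{theorem}\label{t:lb}
Let $m\ge2$. Every calculus that axiomatizes $\Lang(\{\ga_m\})$ contains a rule with at least $2^m-2$ distinct subformulas of the form $\dia_i\psi$ and at least $\frac1m\cm$ distinct variables.
\end{theorem}

Call a rule \emph{small} if it misses at least one of these two bounds. We shall find a set of formulas that omits a valid formula and is closed under all small admissible rules. Admissibility is a statement about all models, so $X$ alone is not enough; we also allow points that look into $X$ from outside.

\begin{definition}
A \emph{mixed model} $\bbN$ is a Kripke model whose frame has $X$ as a generated subframe, and in which the value of each variable meets $X$ in a stable set. Truth sets in a mixed model are defined by the usual clauses, except for $\ff$. If $\phi$ and $\psi$ have truth sets $A$ and $B$, put $D:=\ff^X(A\cap X,B\cap X)$. The truth set of $\ff(\phi,\psi)$ is the union of $D$ and the least fixpoint of the map
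\[
Y\mapsto\ga_m^\bbN(Y\cup D,A,B)\setminus X
\]
on sets of points outside $X$. Let $\Lambda$ be the set of formulas that are globally true in all mixed models.
\end{definition}

In a mixed model every truth set meets $X$ in a stable set, which depends only on the valuation on $X$. The unqualified terms \emph{Kripke model} and \emph{valid} keep their standard meaning.

\begin{proposition}\label{p:closed}
Let $\Phi/\phi$ be a small admissible rule and $\sigma$ a substitution. If $\sigma\Phi\subseteq\Lambda$, then $\sigma\phi\in\Lambda$.
\end{proposition}

\begin{proof}
Suppose that $\sigma\Phi\subseteq\Lambda$, and that $\sigma\phi$ fails at some point of a mixed model $\bbN_0$. We construct a substitution $\tau$ such that the formulas of $\tau\Phi$ are valid and $\tau\phi$ is not. This contradicts admissibility.

\medskip\noindent\emph{Types.}
Write $\sem\xi:=\tr\xi_{\bbN_0}\cap X$. Let $\Sigma$ be the set of subformulas of the rule, and $\Theta_0$ the set of subformulas of the formulas $\sigma\psi$ with $\psi\in\Sigma$. For $\eps=\ff(\xi_1,\xi_2)$ in $\Theta_0$ and a subformula $\delta$ of $\ga_m$, put $\delta^\eps:=\delta(\eps,\xi_1,\xi_2)$. Let $\Theta$ consist of $\Theta_0$, the formula $\top$, and all these $\delta^\eps$. The \emph{type} of $w\in X$ is $\tp(w):=\{\xi\in\Theta\mid w\in\sem\xi\}$.

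Take a fresh variable $r_\xi$ for each $\xi\in\Theta$. The \emph{label} $\ell(u)$ of a point in a Kripke model is the set of $\xi\in\Theta$ such that $r_\xi$ holds at $u$. For $\psi\in\Sigma$, let $\psi^r$ be obtained by replacing each variable $p$ with $r_{\sigma p}$. Let $g$ be the conjunction of the following formulas:
\begin{itemize}
\item[(g1)] a Boolean combination of the $r_\xi$ saying that the label is the type of a point of $X$;
\item[(g2)] $\psi^r\leftrightarrow r_{\sigma\psi}$, for $\psi\in\Sigma$;
\item[(g3)] $\delta(\ff(r_{\xi_1},r_{\xi_2}),r_{\xi_1},r_{\xi_2})\leftrightarrow r_{\delta^\eps}$, for $\eps=\ff(\xi_1,\xi_2)\in\Theta_0$ and subformulas $\delta$ of $\ga_m$.
\end{itemize}

\begin{claim}\label{c:M}
There is a Kripke model $M$ in which $g$ is globally true and every type occurs as a label.
\end{claim}

There is a shortcut that is ignored by $\sem{\sigma\psi}$ whenever $\dia_i\psi\in\Sigma$. If the rule has fewer than $2^m-2$ subformulas $\dia_i\psi$, this is Lemma~\ref{l:short}(1). Otherwise it has $k$ variables with $km<\cm$, and we apply Lemma~\ref{l:short}(2) to the sets $\sem{\sigma p}$. Since all values of $\ff^X$ are symmetric, each $\sem{\sigma\psi}$ is among the sets described there.

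Apply Lemma~\ref{l:finite} to this shortcut and to $\A:=\{\sem\xi\mid\xi\in\Theta\}$, and interpret $r_\xi$ in $M$ by $\pi^{-1}\sem\xi$. Then (g1) holds, and every type is a label by part~1 of that lemma. By parts~2 and~3, an induction on $\psi\in\Sigma$ shows that $\psi^r$ has truth set $\pi^{-1}\sem{\sigma\psi}$. This gives (g2).

The same induction, on $\delta$, gives (g3). The case $\delta=x$ is part~3. For the modal step we need that $\sem{\delta^\eps}$ ignores the shortcut whenever $\dia_i\delta$ is a subformula of $\ga_m$. Such a $\delta$ either has no variable other than $x$, or is equivalent to $\Box\bot\land\neg q$, which fails at all main points. In both cases $\sem{\delta^\eps}$ is symmetric. This proves the claim.

\medskip\noindent\emph{The substitution.}
Put $\theta:=\Box^*g$. For $\xi\in\Theta_0$ define recursively
\[
\xi^\dagger:=(\theta\land r_\xi)\lor(\neg\theta\land\xi'),
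\]
where $\xi':=\xi$ if $\xi$ is a variable or $\top$, and otherwise $\xi'$ is obtained from $\xi$ by replacing each immediate subformula $\zeta$ with $\zeta^\dagger$. For the variables $p$ of the rule put $\tau p:=(\sigma p)^\dagger$.

Given a Kripke model $\bbK$, we write $C$ for the generated set $\tr\theta_\bbK$, and $O$ for its complement.

\begin{claim}\label{c:tau}
For $\psi\in\Sigma$, the formulas $\tau\psi$ and $(\sigma\psi)^\dagger$ have the same truth set in every Kripke model.
\end{claim}

On the generated set $C$, each $\tau p$ is equivalent to $r_{\sigma p}$. So on $C$ the formula $\tau\psi$ is equivalent to $\psi^r$, by (g2) to $r_{\sigma\psi}$, and thus to $(\sigma\psi)^\dagger$. Now use induction on $\psi$. For variables and $\top$ there is nothing more to check. Otherwise the induction hypothesis shows that $\tau\psi$ has the same truth set as $(\sigma\psi)'$, which is equivalent to $(\sigma\psi)^\dagger$ on $O$. This proves the claim.

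\medskip\noindent\emph{Comparing the two semantics.}
Say that a Kripke model $\bbK$ \emph{matches} a mixed model $\bbN$ if the following hold:
\begin{itemize}
\item $\bbN$ has the same valuation on $X$ as $\bbN_0$;
\item the points of $\bbN$ outside $X$ are the points of $O$, with the same relations and the same values for the variables in $\Theta_0$;
\item for $u\in O$ and $i\in I$, the labels of the $R_i$-successors of $u$ in $C$ are exactly the types of its $R_i$-successors in $X$.
\end{itemize}
In this situation let
\[
Z:=\{(u,u)\mid u\in O\}\cup\{(v,w)\in C\times X\mid\ell(v)=\tp(w)\}.
\]
Sets $A$ in $\bbK$ and $B$ in $\bbN$ \emph{correspond} if, for all $(v,w)\in Z$, we have $v\in A$ iff $w\in B$. By the last two conditions,
\begin{equation}\label{eq:corr}
\text{if $A$ and $B$ correspond, then }\dia_iA\cap O=\dia_iB\cap O.
\end{equation}

\begin{claim}\label{c:match}
If $\bbK$ matches $\bbN$, then $\tr{\xi^\dagger}_\bbK$ and $\tr\xi_\bbN$ correspond for all $\xi\in\Theta_0$.
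\end{claim}

For pairs in $C\times X$ this holds by the definition of $\xi^\dagger$. On $O$ we use induction on $\xi$. Variables and Boolean connectives are immediate, and diamonds are handled by~\eqref{eq:corr}.

Let $\xi=\eps=\ff(\xi_1,\xi_2)$. Put $A_j:=\tr{\xi_j^\dagger}_\bbK$ and $B_j:=\tr{\xi_j}_\bbN$; these correspond by the induction hypothesis. Let $L:=\ff^\bbK(A_1,A_2)$. We must show that $L\cap O=\tr\eps_\bbN\cap O$. On the generated set $C$, the sets $A_j$ coincide with the truth sets of $r_{\xi_j}$, and so $L$ coincides with that of $\ff(r_{\xi_1},r_{\xi_2})$.

For every $Y\subseteq O$ and every subformula $\delta$ of $\ga_m$, the sets
\[
\delta^\bbK(Y\cup(L\cap C),A_1,A_2)\qquad\text{and}\qquad\delta^\bbN(Y\cup\sem\eps,B_1,B_2)
\]
correspond. Indeed, by (g3) a point $v\in C$ lies in the first iff $\delta^\eps\in\ell(v)$. Since $X$ is generated, a point $w\in X$ lies in the second iff $\delta^\eps\in\tp(w)$. On $O$ the correspondence follows by induction on $\delta$, using~\eqref{eq:corr}.

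Taking $\delta=\ga_m$, we see that $\tr\eps_\bbN\cap O$ is the least fixpoint $Y_0$ of the map
\[
Y\mapsto\ga_m^\bbK(Y\cup(L\cap C),A_1,A_2)\cap O.
\]
The set $L\cap O$ is a fixpoint of this map, so $Y_0\subseteq L\cap O$. Then $Y_0\cup(L\cap C)$ is a prefixpoint of $\ga_m^\bbK(\cdot,A_1,A_2)$, and so it includes $L$. Hence $Y_0=L\cap O$, which proves the claim.

\medskip\noindent\emph{The premisses become valid.}
Let $\bbK$ be any Kripke model. Form a mixed model $\bbN$ from the disjoint union of $O$ and $X$, with the valuation of $\bbK$ on $O$ and that of $\bbN_0$ on $X$. Add an $R_i$-edge from $u\in O$ to $w\in X$ whenever $\tp(w)$ is the label of an $R_i$-successor of $u$ in $C$. By (g1), $\bbK$ matches $\bbN$, and every point of $\bbK$ is $Z$-related to a point of $\bbN$. The formulas of $\sigma\Phi$ are globally true in $\bbN$. By Claims~\ref{c:match} and~\ref{c:tau}, those of $\tau\Phi$ are globally true in $\bbK$.

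\medskip\noindent\emph{The conclusion does not.}
Form a Kripke model $\bbK_0$ from $\bbN_0$ by replacing $X$ with the model $M$ of Claim~\ref{c:M}. Add an $R_i$-edge from an outside point $u$ to $v\in M$ whenever $\ell(v)$ is the type of an $R_i$-successor of $u$ in $X$. Make all $r_\xi$ false outside $M$. Every type contains $\top$, so (g1) fails outside $M$, and $C=M$. Since every type is a label in $M$, the model $\bbK_0$ matches $\bbN_0$, and every point of $\bbN_0$ is $Z$-related to a point of $\bbK_0$. By Claims~\ref{c:match} and~\ref{c:tau}, $\tau\phi$ fails at some point of $\bbK_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lb}]
Suppose that a calculus axiomatizes $\Lang(\{\ga_m\})$ and has only small rules. These rules are admissible. By Proposition~\ref{p:closed} and induction on derivations, all theorems belong to $\Lambda$. But $X$ with a valuation by stable sets is a mixed model, so the valid formula of Lemma~\ref{l:valid} is not in $\Lambda$. This is a contradiction.
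\end{proof}

\begin{corollary}
Let $\mathrm{ax}(n)$ be the least number such that, for every $\ga$ with $|\ga|\le n$, the language $\Lang(\{\ga\})$ is axiomatized by a calculus of size at most $\mathrm{ax}(n)$. Then $\mathrm{ax}(n)=\Theta(2^n)$.
\end{corollary}

\begin{proof}
The upper bound follows from Proposition~\ref{p:size} and Theorem~\ref{t:sc}, since $\Kf(\{\ga\})$ has size $O(n^2)$. The lower bound follows from Theorem~\ref{t:lb} with $m=n-O(1)$.
\end{proof}

\begin{remark}
Theorem~\ref{t:lb} counts distinct subformulas, so the lower bound is not affected if common subformulas are shared. For the number of variables per rule, our results place the worst case between $\Omega(2^n/n^{3/2})$ and $O(2^n)$; we have not determined the polynomial factor. The lower bound concerns rules formulated in the language itself and closed under substitution. It makes no claim about systems with auxiliary connectives or with side conditions on variables.
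\end{remark}

\end{document}
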